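\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Res}{\mathrm{Res}}

\title{A gap theorem for the repair of defects\\ in planar subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
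\maketitle

\begin{abstract}
Let $\gA\subset\sA^{\Z^2}$ be a subshift of finite type. Transplanting an $n\times n$ square from one configuration of $\gA$ into another creates a defect around the square. Let $\varphi(n)$ be the width of the margin that must be altered to repair it. We prove that either $\varphi$ is bounded, or $\varphi(n)>n^\theta$ infinitely often for every $\theta<1/2$. Every aperiodic tile set is of the second kind; the lower bound known previously was logarithmic. For subshifts of the first kind, we construct a finite invariant that detects every essential point defect, and we prove that a fundamental cocycle exists. We also exhibit a mixing subshift of finite type with no fundamental cocycle.

\medskip
{\footnotesize\noindent{\bf MSC:} 37B51 (primary), 37B15, 37A20 (secondary).\\
{\bf Keywords:} subshift of finite type, defect, domain boundary, uniform filling, periodic point, cocycle.}
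\end{abstract}

When two crystalline domains meet, a defect forms between them. Sometimes it can be repaired by a nearby rearrangement, sometimes only by a distant one, and sometimes not at all. Pivato \cite{Piv} called defects of the last kind \emph{essential}, and used the cocycles of Schmidt \cite{Sch95,Sch98} and the fundamental group of Geller and Propp \cite{GP} to detect many of them. Three questions arise.
\begin{enumerate}
\item When repair is possible, how far must it reach? Which growth rates can this distance have?
\item Cocycles miss some essential defects \cite[Conclusion, \#1]{Piv}. Is there an invariant that misses none?
\item Does every subshift have a \emph{fundamental} cocycle, from which all others are derived? This is recorded as unknown in \cite[\S2.1]{Piv}.
\end{enumerate}

A bounded repair distance is the \emph{uniform filling property} of Robinson and \c{S}ahin \cite{RS}. In the plane it gives dense periodic points, by a pigeonhole argument on the cross-sections of a strip; see \cite{Lig,BPS}. Gangloff and Sablik \cite{GS} extended that argument to gluing distances $o(\log n)$, under the weaker hypothesis of block gluing. The logarithm appears because a strip of width $m$ has exponentially many cross-sections. For block gluing, a distance of order exactly $\log n$ does occur \cite{GHO}. Fundamental cocycles are known for particular tilings \cite{Sch98,Ein}. Recent work treats the cohomology of homshifts \cite{CGHO}, and cocycles of strongly irreducible subshifts with values in special groups \cite{CT}.

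Our answer to question \#1 is a gap theorem: a repair distance $O(n^\theta)$ with $\theta<1/2$ is in fact bounded. The statement resembles Gromov's theorem that a subquadratic isoperimetric inequality implies a linear one (see \cite{Bow}), but the proof is unrelated. It starts from the observation that repeated repair puts a cross-section of length $m$ into one of only $m^{o(1)}$ normal forms. It follows that straight domain boundaries, however thick, fall into finitely many classes. These classes answer questions \#2 and \#3 affirmatively for the same subshifts. In general, the answer to \#3 is negative.

The paper is arranged as follows. In \S\ref{S:repair} we state the gap theorem, and construct normal forms and periodic points. In \S\ref{S:wires} we classify straight domain boundaries. In \S\ref{S:frames} we prove the gap theorem and address question \#2. In \S\ref{S:cocycles} we address question \#3. The main results are Theorems \ref{T:gap}, \ref{T:residue}, \ref{T:fund} and \ref{T:nofund}. All of them are planar; we do not settle the periodic point problem in dimension three.

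\paragraph{Preliminaries \& Notation.}
Let $\sA$ be a finite alphabet and let $\sigma$ be the shift action on $\sA^{\Z^2}$. Subshifts are nonempty, and `SFT' means subshift of finite type. A pattern is \emph{admissible} for $\gA$ if it occurs in some element of $\gA$. Intervals consist of integers. We write $\dB(v,r):=v+[-r,r]^2$, and $R^{+g}:=R+[-g,g]^2$ for a rectangle $R$. A \emph{periodic point} is one with finite orbit.

A \emph{Wang subshift} is an SFT defined by constraints on pairs of adjacent sites. A pattern obeying these constraints is \emph{legal}. Every SFT is conjugate to a Wang subshift. Two elements of a Wang subshift that agree on a row, a column, or the boundary of a rectangle can be \emph{pasted} along it. In particular, if two rows of a configuration are equal, then the block between them may be deleted or repeated. The \emph{$p$-block shift} of $\gA$ is obtained by cutting $\Z^2$ into $p\times p$ squares and regarding each square as one symbol. If $\gA$ is a Wang subshift, then so are its block shifts.

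Following \cite{Piv}, a configuration $\ba\notin\gA$ has a \emph{finite defect} if, for each $r$, its restriction to $\dB(v,r)$ is admissible for all but finitely many $v$. This defect is \emph{removable} if $\ba$ agrees with some element of $\gA$ outside a finite set, and is \emph{essential} otherwise.

\section{Defects and Their Repair}\label{S:repair}

Let $\gA$ be a subshift. Its \emph{repair function} $\varphi(n)\in\{0,1,\ldots,\infty\}$ is the least $g$ with the following property. For all $\ba,\bb\in\gA$ and every square $R$ of side at most $n$, some $\bc\in\gA$ agrees with $\ba$ on $R$ and with $\bb$ outside $R^{+g}$. We say that $\bc$ is obtained by \emph{inserting} $\ba_R$ into $\bb$. If one value of $g$ works for all rectangles $R$, then $\gA$ has the \emph{uniform filling property}.

\begin{example}
(a) Every strongly irreducible subshift has the uniform filling property. One example is the SFT of subgraphs of the square lattice with all degrees even. A single odd vertex is an essential defect of this SFT.

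(b) Square ice has configurations that cannot be altered on any finite set. Hence its repair function is infinite.
\end{example}

Call $\gA$ \emph{easily repaired} if $\varphi(n)=O(n^\theta)$ for some $\theta<1/2$. This property and the uniform filling property are both conjugacy invariants. Each holds for $\gA$ if and only if it holds for a given block shift of $\gA$.

\begin{thm}[Gap theorem]\label{T:gap}
Every easily repaired $\Z^2$-SFT has the uniform filling property. Thus, for any $\Z^2$-SFT, either $\varphi$ is bounded, or $\varphi(n)>n^\theta$ infinitely often for every $\theta<1/2$.
\end{thm}

The proof occupies \S\S\ref{S:normal}--\ref{S:proof}.

\subsection{Normal forms}\label{S:normal}

In this subsection $\gA$ is any easily repaired subshift. After increasing $\theta$ slightly, we can fix $\theta\in(0,1/2)$ and $m_0$ such that $m_0^\theta\ge2$, and $\varphi(m)\le m^\theta<m/2$ for all $m>m_0$. Define $\gamma$ by $2\theta^\gamma=1$. Then $\gamma<1$.

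\begin{lemma}\label{L:normal}
There are sets $\sN_m\subset\sA^m$ with $\log|\sN_m|=O((\log m)^\gamma)$ and the following property. Let $\ba\in\gA$, and let $I$ be a vertical segment of $m$ sites. Then some $\ba'\in\gA$ has $\ba'_I\in\sN_m$, and differs from $\ba$ only in the rows of $I$, within horizontal distance $m$ of $I$.
\end{lemma}

\begin{proof}
For $m\le m_0$, let $\sN_m:=\sA^m$. For $m>m_0$, let $g:=\lfloor m^\theta\rfloor\ge\varphi(m)$. Fix an admissible square pattern of side $m-2g$, and let $u$ be its left column. Insert this pattern so that $u$ occupies the middle $m-2g$ sites of $I$. The changes lie in the rows of $I$, within distance $m$ of $I$.

Now apply the inductive hypothesis to the lowest $g$ sites of $I$, and then to the highest $g$ sites. These two operations affect disjoint sets of rows, and neither affects $u$. So we can take $\sN_m:=\sN_g\,u\,\sN_g$.

Choose $C$ with $\log|\sN_m|\le C(\log m)^\gamma$ for $2\le m\le m_0$. For larger $m$, induction gives
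\[
\log|\sN_m|\ =\ 2\log|\sN_g|\ \le\ 2C(\theta\log m)^\gamma\ =\ C(\log m)^\gamma.\qedhere
\]
\end{proof}

Let $N(m):=\max_{k\le m}|\sN_k|^2$. Since $\gamma<1$, we have $N(m)=m^{o(1)}$. This is the one place where we need $\theta<1/2$.

\begin{lemma}\label{L:repeat}
Let $\ba\in\gA$ and $s>2m$. Let $J$ be an interval, and let $H$ be a union of one or two disjoint intervals of length at most $m$. Call $i$ \emph{marked} if $s$ divides $i$ and $[i-m,i+m]\subset J$. We can alter $\ba$ inside $J\times H$, staying in $\gA$, so that at most $N(m)$ different words appear on the sets $\{i\}\times H$ with $i$ marked. If $|J|\ge(N(m)+3)s$, then two of these words coincide.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:normal} to each interval of $H$ in each marked column. The affected regions are disjoint. If $|J|\ge(N(m)+3)s$, then more than $N(m)$ columns are marked.
\end{proof}

Both lemmas also hold with rows and columns exchanged, and we enlarge $N(m)$ to cover both cases.

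\subsection{Periodic points}

\begin{prop}\label{P:periodic}
If a $\Z^2$-SFT $\gB$ contains an easily repaired subshift $\gA$, then $\gB$ has a periodic point.
\end{prop}

\begin{proof}
We may assume that $\gB$ is a Wang subshift. Let $L$ be large, $g:=\lfloor L^\theta\rfloor$, and $\ba\in\gA$. Insert a copy of $\ba_{[0,L)^2}$ into $\ba$, translated upwards by $g+1$. Row $0$ is unchanged, so rows $0$ and $g+1$ now agree in the columns $[0,L)$.

Apply Lemma \ref{L:repeat} with $J=[0,L)$, $H=[1,g]$ and $s=2g+1$. This leaves rows $0$ and $g+1$ unchanged. At most $|\sA|\,N(g)=L^{o(1)}$ words appear on the sets $\{i\}\times[0,g+1]$ with $i$ marked. The number of marked columns is of order $L^{1-\theta}$, so two of these words are equal. We obtain a legal rectangle whose opposite sides agree, and it tiles the plane periodically.
\end{proof}

\begin{cor}
If $\gB$ is a $\Z^2$-SFT without periodic points, then every subshift of $\gB$ satisfies $\varphi(n)>n^\theta$ infinitely often, for each $\theta<1/2$. An easily repaired $\Z^2$-SFT has dense periodic points.
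\end{cor}

\begin{proof}
The first statement restates Proposition \ref{P:periodic}. For the second, insert a given square pattern into a periodic point, and repeat the altered region along a sparse lattice of periods.
\end{proof}

\section{Wires and Joints}\label{S:wires}

From now until \S\ref{S:counter}, $\gA$ is an easily repaired Wang subshift. By Proposition \ref{P:periodic}, after passing to a block shift we may assume that $\gA$ contains a constant configuration $0$. The main result of this section is Proposition \ref{P:lines}.

A (horizontal) \emph{wire} is a configuration $A\in\gA$ that vanishes outside finitely many rows and is invariant under some nonzero horizontal shift. It has \emph{height} at most $w$ if it vanishes outside $w$ consecutive rows. Thus a wire is a periodic domain boundary between two copies of $0$.

A \emph{joint} from a wire $A$ to a wire $B$ is an element of $\gA$ that vanishes outside finitely many rows, agrees with $A$ far to the left, and agrees with $B$ far to the right. It \emph{fits} in the rectangle $I\times J$ if it vanishes outside the rows $J$, agrees with $A$ to the left of $I$, and agrees with $B$ to the right of $I$. Write $A\approx B$ if there are joints in both directions. Joints can be translated by common periods and then pasted together, so $\approx$ is an equivalence relation.

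We will often use the following observation. Suppose $\ba\in\gA$ vanishes outside finitely many rows and has two equal columns. Repeating the block between them gives a wire $B$. If $\ba$ agrees with a wire $A$ outside a finite set, then the left part of $\ba$, continued by $B$, is a joint from $A$ to $B$. The right part gives a joint from $B$ to $A$.

For $t\in\sA$, let $t[j]$ be the configuration equal to $t$ on row $j$ and to $0$ elsewhere. We call it a \emph{line}. Vertical wires, joints and lines are defined in the same way.

\begin{prop}\label{P:lines}
After passing to a further block shift, there are a set $\sS_h\subset\sA$ containing $0$ and a constant $K$ such that:
\begin{itemize}
\item[\bf(a)] For $t\in\sS_h$, the lines $t[j]$ are wires, and they are all equivalent.
\item[\bf(b)] Each wire $A$ is equivalent to $t[0]$ for exactly one $t\in\sS_h$, called the \emph{class} of $A$.
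\item[\bf(c)] Suppose $A$ has class $t$ and vanishes outside $w$ consecutive rows. If $v=(i,j)$ lies in one of these rows, then there are joints from $A$ to $t[j]$ and from $t[j]$ to $A$ that fit in $\dB(v,Kw)$.
\end{itemize}
The same holds for vertical wires, with a set $\sS_v$.
\end{prop}

The proof uses two lemmas. The first makes a thick wire thinner, and the second moves a wire.

\begin{lemma}\label{L:halve}
There is $w_0$ such that the following holds for $w\ge w_0$. If a wire $A$ vanishes outside the rows $[0,w)$, then there is a wire $A_1$ of height at most $w/2$, with joints from $A$ to $A_1$ and from $A_1$ to $A$ that fit in $\dB(0,10w)$.
\end{lemma}

\begin{proof}
Let $g:=\lfloor(5w)^\theta\rfloor\ge\varphi(5w)$ and $N:=N(g)$. Take $w_0$ so large that
\begin{equation}\label{e:small}
2g+(N+3)^2(2g+1)\ \le\ w/2\qquad\text{for all }w\ge w_0.
\end{equation}

\emph{Step 1: splitting the wire.} Insert $0$ into $A$ on the square $[0,w)^2$. In the columns $[0,w)$, the result vanishes outside the rows $H:=[-g,0)\cup[w,w+g)$. By Lemma \ref{L:repeat}, we can make two of these columns equal. This gives a wire $A'$ that vanishes outside the rows $H$ and has period less than $w$. The joints between $A$ and $A'$ fit in $[-g,w+g)^2$.

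\emph{Step 2: bringing the two strands together.} Insert $0$ into $A'$ on the square $Q:=[0,5w)\times[-2w,3w)$, and call the result $\ba$. The wire $A'$ vanishes in the rows $J_1:=[0,w)$ and $J_2:=[2w,3w)$. So in these rows $\ba$ vanishes outside the columns $[-g,0)\cup[5w,5w+g)$. We apply the transpose of Lemma \ref{L:repeat} twice to these columns, and still call the result $\ba$.

First apply it to a subinterval of $J_2$, with $s=2g+1$. This yields two equal rows in $J_2$. Their distance $q$ satisfies $2g<q\le(N+3)(2g+1)$.

Next apply it to $J_1$, with $s=q$. At most $N$ different rows occur among the marked rows of $J_1$. Whenever two marked rows are equal, delete the block between them, and continue until all remaining marked rows are distinct. The total number $\Delta$ of deleted rows is a multiple of $q$, and $w-\Delta\le(N+3)q$. Compensate by adding $\Delta/q$ copies of the block between the two equal rows of $J_2$. Keep the rows below $0$ in place, and call the result $\ba_1$.

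Outside $Q^{+g}$, the configuration $\ba_1$ agrees with the wire $A_1$ obtained from $A'$ by lowering its upper strand by $\Delta$. The height of $A_1$ is at most $2g+w-\Delta$, which is at most $w/2$ by \eqref{e:small}. Column $0$ is the same in $\ba$ and $\ba_1$, because we only deleted and added zeros in it, in equal numbers. Pasting along this column gives joints in both directions between $A'$ and $A_1$, and they fit in $Q^{+g}$.

Finally, $A'$ and $A_1$ have a common period less than $w$. Translate the joint from $A'$ to $A_1$ to the right by a multiple of this period in $[2w,3w)$. Translate the reverse joint to the left by a multiple in $[7w,8w)$. Paste them to the joints of Step 1.
\end{proof}

\begin{lemma}\label{L:move}
Every wire is equivalent to one of its nontrivial vertical translates.
\end{lemma}

\begin{proof}
Suppose $A$ vanishes outside the rows $[0,w)$, with $w\ge w_0$. Insert $0$ on the square $Q$ above. As in Step 2, we can arrange two equal rows in $[-2w,-w)$ and two equal rows in $[2w,3w)$. Let $q$ be the product of the two distances.

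Keeping the rows $[0,w)$ fixed, lengthen the upper stretch by $q$ rows to get $\ba^+$. Alternatively, lengthen the lower stretch by $q$ rows to get $\ba^-$. Both agree with $A$ outside a finite set. The translate of $\ba^-$ upwards by $q$ has the same column $0$ as $\ba^+$. Paste along this column in both orders.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lines}]
Let $\sW$ be the set of wires of height at most $w_0$ and period at most $|\sA|^{w_0}$. It is finite up to translation. A wire of height at most $w_0$ has two equal columns among any $|\sA|^{w_0}+1$ consecutive ones. So it is equivalent to a member of $\sW$, by joints of bounded size at any prescribed place. By repeated use of Lemma \ref{L:halve}, every wire is equivalent to a member of $\sW$.

By Lemma \ref{L:move}, there is $q$ such that each member of $\sW$ has period dividing $q$ and is equivalent to its vertical translate by $q$. Choose $q$ to work for vertical wires too. Let $p\ge q+w_0$ be a multiple of $q$. Then each equivalence class contains a member of $\sW$ that vanishes outside the rows $[0,p)$. Choose one such member per class, choosing $0$ in its own class. In the $p$-block shift these members are lines, which proves (a) and (b).

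For (c), start from $A$ and apply Lemma \ref{L:halve} repeatedly, each time just to the right of the previous joint. The sizes of the joints decrease geometrically. So within distance $O(w)$ of $v$ we reach a member of $\sW$. Move it to the required height by $O(w)$ joints of bounded size. One more bounded joint leads to the chosen member of its class. For the reverse joint, do the same while working to the left. Every wire that occurs is equivalent to $A$, so both constructions end with the line $t[j]$.
\end{proof}

We now pass to the block shift of Proposition \ref{P:lines}. It is easily repaired, so Lemma \ref{L:repeat} holds for it, with its own $\theta$ and $N$.

\section{Frames and Residues}\label{S:frames}

The main results of this section are the proof of Theorem \ref{T:gap}, and Theorem \ref{T:residue}. We first reduce the boundary of a rectangle to a family of widely spaced lines. We then show that these lines can be tied off by a frame of bounded thickness.

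\subsection{Junctions, rays and frames}

A \emph{junction} is a choice of symbols from $\sS_h$ for the two horizontal half-axes, and from $\sS_v$ for the two vertical half-axes. Put these symbols along the half-axes and put $0$ elsewhere. The junction is \emph{realizable} if this configuration agrees with some element of $\gA$ outside a finite set.

There are finitely many junctions. So we can fix $\rho$ such that this finite set can always be taken inside $\dB(0,\rho)$. We also require that the joints moving a line by one step fit in a square of radius $\rho$.

\begin{lemma}\label{L:junction}
Suppose that, outside a finite set, $\bc\in\gA$ consists of at most one half-wire in each of the four directions, and vanishes elsewhere. Then the junction formed by the classes of these wires is realizable.
\end{lemma}

\begin{proof}
Far out along each half-wire, attach a joint to the line of the same class on the corresponding axis.
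\end{proof}

Fix a large multiple $\ell$ of $16$, with $\ell>32(\rho+1)$. Divide $\Z^2$ into $\ell\times\ell$ \emph{cells}. Let $\Lambda$ be a rectangle made of cells. Its \emph{collar} is the ring of cells $\Lambda^{+\ell}\setminus\Lambda$. Let $\Gamma$ be the rectangular path through the centres of these cells. Let $\Gamma_d$ be the parallel path at distance $d$ outside $\Gamma$, or inside $\Gamma$ if $d<0$. The \emph{gates} are the sites where $\Gamma$ passes from one cell to the next. Neighbouring gates on one side are $\ell$ apart, and each gate is at least $\ell/2$ from the corners of $\Gamma$.

\begin{lemma}\label{L:rays}
If $\ell$ is large enough, then the following holds for every $\Lambda$. Let $\ba\in\sA^{\Z^2}$ be admissible on each union of two adjacent collar cells. Then each gate $k$ can be given a symbol $t_k$, depending only on the restriction of $\ba$ to the collar, such that:
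\begin{itemize}
\item[\bf(a)] If $\ba\in\gA$, then some $\ba^{\rm in}\in\gA$ agrees with $\ba$ on $\Lambda$ and, outside $\Gamma_{\ell/8}$, vanishes except along the outward half-lines from the gates, which carry the symbols $t_k$.
\item[\bf(b)] If $\ba$ is legal outside $\Lambda$, then there is a legal pattern $\ba^{\rm out}$ on the region outside $\Gamma_{-3\ell/8}$ that agrees with $\ba$ outside $\Lambda^{+\ell}$. Inside $\Gamma_{-\ell/8}$, it vanishes except along the inward segments from the gates, which carry the symbols $t_k$.
\end{itemize}
Here $t_k\in\sS_v$ on the horizontal sides of $\Gamma$, and $t_k\in\sS_h$ on the vertical sides.
\end{lemma}

\begin{proof}
Let $g:=\lfloor\ell^\theta\rfloor+1$. In each collar cell, insert $0$ on the concentric square that leaves a margin of $g$ sites. We do this in an element of $\gA$ extending the pattern on the cell, and copy the result back. The outermost sites of the cell do not change. So legality is preserved, and so is admissibility on pairs of adjacent cells.

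Consider a gate $k$ on the top side of $\Gamma$; the other sides are similar. Within distance $\ell/4$ of $k$, the configuration now vanishes outside a vertical band of width $2g$. By Lemma \ref{L:repeat}, applied in an extension of the two cells at $k$, we can make two cross-sections of this band equal. The alteration and both cross-sections lie within distance $O(gN(2g))=o(\ell)$ of $k$. Repeating the block between them gives a vertical wire $A_k$ of width at most $2g$. Let $t_k$ be its class.

For (a), keep everything inside $\Gamma$. At each gate, keep the band up to the outer of the two cross-sections, and continue it outwards by $A_k$. Then attach a joint from $A_k$ to the line $t_k$ through $k$. Put $0$ everywhere else outside $\Gamma$. By Proposition \ref{P:lines}(c), the joint has size $O(g)=o(\ell)$. So for large $\ell$, all of this happens within distance $\ell/8$ of the gates. The result is legal, because the configuration vanishes near $\Gamma$ away from the bands.

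For (b), keep everything outside $\Gamma$ and continue inwards, using the reverse joints. The inward segments do not meet, because each gate is at least $\ell/2$ from the corners.
\end{proof}

The symbols $t_k$ form four words, one for each side of $\Gamma$. On a rectangular path parallel to $\Gamma$, mark the four corners and the \emph{feet} of the perpendiculars through the gates. A \emph{frame} assigns a symbol to each segment between consecutive marks, taken from $\sS_h$ or $\sS_v$ according to the direction of the segment.

A frame determines a junction at each mark. At a corner, it consists of the two adjacent segments. At a foot, it consists of the two adjacent segments and the ray $t_k$. The unused half-axes carry $0$. The frame is \emph{inward} if all these junctions are realizable when the rays point into the rectangle. It is \emph{outward} if they are all realizable when the rays point out of it. The existence of either kind of frame depends only on the four words.

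\begin{lemma}\label{L:frame}
Suppose that, outside a finite set, some $\bc\in\gA$ consists of four families of parallel half-lines, spaced $\ell$ apart and carrying the four given words. Then both an inward frame and an outward frame exist.
\end{lemma}

\begin{proof}
Let $n$ be the total number of half-lines, and let $S$ be very large compared with $n$ and the finite set.

We first spread the half-lines apart. In each family, move the $k$th half-line to the coordinate $kS$. Do this one unit at a time, using joints of radius $\rho$, and move the last half-line first. Begin these moves at distance $(n+1)S$ from the origin, so that the four families do not interfere. We obtain $\bc^*\in\gA$ and a square $Q$ of side $O(S)$, where the constant depends on $n$ and $\rho$. On the boundary of $Q$ and outside it, $\bc^*$ consists of the same half-lines. Their feet on the boundary of $Q$ are at distance at least $S$ from each other and from the corners.

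Insert $\bc^*_Q$ into $0$. The altered region is a ring around $Q$ of width $g=O(S^\theta)$. Between consecutive marks, this ring is a straight band of length at least $S-1$, with zeros on both sides. For large $S$, Lemma \ref{L:repeat} gives two equal cross-sections in the middle of each band. They determine a wire, and we assign its class to the corresponding segment.

Now fix a mark, and keep only the part of the ring between the cross-sections in its two adjacent bands. Continue both bands to infinity by their wires. If the mark is a foot, continue its line to infinity in the inward direction. Put $0$ everywhere else. This configuration is legal, so the junction at the mark is realizable by Lemma \ref{L:junction}. We have built an inward frame.

For an outward frame, insert $0_Q$ into $\bc^*$ and argue in the same way.
\end{proof}

\subsection{Proof of the gap theorem}\label{S:proof}

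\begin{proof}[Proof of Theorem \ref{T:gap}]
Let $\Lambda$ be any rectangle made of cells, and let $\ba\in\gA$. The configuration $\ba^{\rm in}$ of Lemma \ref{L:rays} satisfies the hypothesis of Lemma \ref{L:frame}. So the symbols $t_k$ admit frames of both kinds.

\medskip\noindent{\sc Claim 1:} \emph{Some element of $\gA$ agrees with $\ba$ on $\Lambda$ and vanishes outside $\Lambda^{+\ell}$.}

Keep $\ba^{\rm in}$ inside $\Gamma_{\ell/4}$, and put $0$ outside. Along $\Gamma_{\ell/4}$, write the symbols of an inward frame. Within distance $\rho$ of each mark, write a realization of its junction. The marks are at least $\ell/4$ apart, and $\rho+1<\ell/32$. So every pair of adjacent sites is copied from $\ba^{\rm in}$, from a line, from a realized junction, or from $0$. Hence the result is legal.

\medskip\noindent{\sc Claim 2:} \emph{Some element of $\gA$ vanishes on $\Lambda$ and agrees with $\ba$ outside $\Lambda^{+\ell}$.}

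Keep $\ba^{\rm out}$ outside $\Gamma_{-\ell/4}$, and put $0$ inside. Write an outward frame along $\Gamma_{-\ell/4}$, with its junctions realized as before.

\medskip
Now let $\ba,\bb\in\gA$ and let $R$ be any rectangle. Choose a rectangle $\Lambda$ made of cells, with $R\subset\Lambda\subset R^{+\ell}$. Apply Claim 1 to $\ba$ and $\Lambda$, and apply Claim 2 to $\bb$ and $\Lambda^{+2\ell}$. Both results vanish on $\Lambda^{+2\ell}\setminus\Lambda^{+\ell}$, so we can paste them there. The outcome agrees with $\ba$ on $R$ and with $\bb$ outside $R^{+4\ell}$. This is the uniform filling property.
\end{proof}

\subsection{A complete invariant for finite defects}

Suppose $\ba$ has a finite defect. Then Lemma \ref{L:rays}(b) applies whenever $\Lambda$ contains a large enough ball. On each side of $\Gamma$, the lines $t_k$, extended in both directions, together form a wire. The classes of these four wires form a junction. We call it the \emph{residue} $\Res_\Lambda(\ba)$. It lies in the finite set $\sS_h^2\times\sS_v^2$, which does not depend on $\ba$ or $\Lambda$.

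\begin{thm}\label{T:residue}
Let $\gA$ be an easily repaired $\Z^2$-SFT, presented as above, and let $\ba$ have a finite defect. The following are equivalent:
\begin{itemize}
\item[\bf(a)] The defect is removable.
\item[\bf(b)] $\Res_\Lambda(\ba)$ is realizable for all sufficiently large $\Lambda$.
\item[\bf(c)] $\Res_\Lambda(\ba)$ is realizable for some $\Lambda$ to which Lemma \ref{L:rays}(b) applies.
\end{itemize}
In case {\rm(c)}, the defect can be removed by changes inside $\Lambda^{+\ell}$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $\bb\in\gA$ agrees with $\ba$ outside a finite set. For large $\Lambda$ they agree on the collar, so they have the same symbols $t_k$. Apply Lemma \ref{L:junction} to $\bb^{\rm in}$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Take a realization of the residue. Far out along each half-axis, attach a joint to the corresponding wire of parallel lines. The result satisfies the hypothesis of Lemma \ref{L:frame}, so an outward frame exists. The construction in Claim 2 above then gives an element of $\gA$ that agrees with $\ba$ outside $\Lambda^{+\ell}$.
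\end{proof}

\noindent\emph{Remark:} Suppose a cellular automaton restricts to a bijection of $\gA$. Then every essential defect persists under its iteration \cite[\S1]{Piv}. So a finite defect whose residues are unrealizable for arbitrarily large $\Lambda$ persists under every such automaton.

\section{Fundamental Cocycles}\label{S:cocycles}

The main results of this section are Theorems \ref{T:fund} and \ref{T:nofund}.

A \emph{cocycle} with values in a discrete group $G$ is a continuous map $C:\Z^2\times\gA\to G$ such that
\[
C(u+v,\ba)=C(u,\sigma^v\ba)\,C(v,\ba).
\]
It is \emph{cohomologous} to the cocycle $\beta(\sigma^v\ba)^{-1}C(v,\ba)\beta(\ba)$, for any continuous $\beta:\gA\to G$. A cocycle $C^*$ is \emph{fundamental} if every cocycle with values in a discrete group is cohomologous to $\psi\circ C^*$ for some homomorphism $\psi$.

\subsection{Existence}

\begin{thm}\label{T:fund}
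Every easily repaired $\Z^2$-SFT has a fundamental cocycle with values in a group $E$ that has a finite normal subgroup with quotient $\Z^2$.
\end{thm}

Here we work with the Wang subshift $\gA$ before any passage to block shifts. Let $p$ be the total block size used above, and let $\bz$ be the periodic point that became $0$. Wires are now configurations that agree with $\bz$ outside finitely many rows. By Theorem \ref{T:gap}, any rectangle can be inserted with some fixed margin $g$.

Let $\sG_r$ be the graph whose vertices are the pairs $(v,P)$, where $v\in\Z^2$ and $P$ is an admissible block of radius $r$. For each $\ba\in\gA$ and each pair of adjacent sites $v,v'$, there is an edge between the blocks of $\ba$ centred at $v$ and $v'$. This is a version of the scenery space of \cite{GP}. It is connected, because any block can be inserted into $\bz$. Its base vertex is $*:=(0,\bz_{\dB(0,r)})$.

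Let $C$ be a cocycle whose values on unit vectors depend only on $\dB(0,r_0)$. For $r\ge r_0$, label the edge above by $C(v'-v,\sigma^v\ba)$. Label a path by the product of its edge labels, with later edges on the left. The labels of closed paths at $*$ form a group $\Hol_r(C)$, and these groups decrease as $r$ grows.

\begin{lemma}\label{L:hol}
For every cocycle $C$, we have $|\Hol_r(C)|\le|\sS_h|$ for all large $r$.
\end{lemma}

\begin{proof}
For $\ba\in\gA$, let
\[
[u,v]_\ba:=C(v,\bz)^{-1}\,C(v-u,\sigma^u\ba)\,C(u,\bz).
\]
Then $[v,w]_\ba[u,v]_\ba=[u,w]_\ba$. The element $[u,v]_\ba$ can be computed from the $r_0$-neighbourhood of any lattice path from $u$ to $v$. It is trivial if $\ba=\bz$ on that neighbourhood.

For a horizontal wire $A$, let $\kappa(A):=[u,v]_A$, with $u$ far below the wire and $v$ far above it. This does not depend on $u$ and $v$. Wires connected by a joint have the same value of $\kappa$. So the set $F$ of all values has at most $|\sS_h|$ elements. By Proposition \ref{P:lines}(a), a wire of any class can be placed far above a wire of any other class. Hence $F$ is closed under multiplication, and it is a finite group.

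\medskip\noindent{\sc Claim 1:} \emph{There is $L$ with the following property. Suppose $\ba\in\gA$ agrees with $\bz$ on two rectangles $I\times J$ and $I\times J'$ of height greater than $2r_0$, separated by at most $g$ rows, where $|I|\ge L$. If $u$ and $u'$ lie in the respective rectangles, at distance greater than $r_0$ from their complements, then $[u,u']_\ba\in F$.}

Let $s>2r_0$ be a multiple of $p$. If $L$ is large, then two columns of $I$, at a distance divisible by $s$, carry the same word in the separating rows. Repeat the block between them, and put $\bz$ above and below. This gives a wire that agrees with $\ba$ near a vertical path from one rectangle to the other. The claim follows.

\medskip
Fix $m>L+10(g+r_0)$. Divide $\Z^2$ into squares of side $4m$, indexed by $j$. Let $o_j$ be the lower left corner of the $j$th square, let $c_j$ be its centre, and let $Q_j$ be the concentric square of side $m$. Let $\iota_j\ba$ be the result of inserting $\bz$ into $\ba$ on $Q_j$. By pasting, we can choose the new pattern on $Q_j^{+g}$ to depend only on the old pattern on $Q_j^{+(g+1)}$. For $v$ in the $j$th square, let
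\[
b_v(\ba):=[o_j,c_j]_{\iota_j\ba}\,[v,o_j]_\ba .
\]
This depends only on $v$ and on the restriction of $\ba$ to $\dB(v,5m)$.

\medskip\noindent{\sc Claim 2:} \emph{If $v$ and $v'$ are adjacent, then $b_{v'}(\ba)\,[v,v']_\ba\,b_v(\ba)^{-1}\in F$.}

If $v$ and $v'$ lie in the same square, then the product is trivial. Otherwise they lie in neighbouring squares $j$ and $j'$, and the product equals $[c_j,c_{j'}]_{\ba'}$, where $\ba':=\iota_j\iota_{j'}\ba$.

Insert $\bz$ into $\ba'$ on a rectangle $T$ of height greater than $2r_0$, separated by $g$ rows from both $Q_j$ and $Q_{j'}$. If these two squares are side by side, let $T$ lie below them and span them both. If one is above the other, let $T$ lie between them and have the same width. Some path from $c_j$ to $c_{j'}$ avoids $T^{+(g+r_0)}$, so $[c_j,c_{j'}]$ does not change. Now apply Claim 1 twice, passing from $Q_j$ through $T$ to $Q_{j'}$.

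\medskip
For $r\ge5m$, the elements $b_v$ define a function $b$ on the vertices of $\sG_r$. The label of a closed path at $*$ is the product of the corresponding elements $[v,v']_\ba$. By Claim 2, it lies in $b(*)^{-1}F\,b(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fund}]
Translations act on $\sG_r$ and preserve labels. Let $E_r(C)\subset\Z^2\times G$ be the set of pairs $(v,x)$ such that $x$ labels a path from $*$ to its translate by $v$. This is a group. It maps onto $\Z^2$ with kernel $\Hol_r(C)$, and it decreases as $r$ grows. By Lemma \ref{L:hol}, both groups are eventually constant.

For each admissible block $P$, choose a path in $\sG_r$ from $*$ to $(0,P)$. For $\ba\in\gA$, let $\beta_r(\ba)$ be the label of the path chosen for its central block. Then
\[
C^{(r)}(v,\ba):=\bigl(v,\ \beta_r(\sigma^v\ba)^{-1}C(v,\ba)\beta_r(\ba)\bigr)
\]
is a cocycle with values in $E_r(C)$. Its second coordinate is cohomologous to $C$.

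By Lemma \ref{L:hol}, we can choose a cocycle $C_0$ for which the eventual order of $\Hol_r(C_0)$ is maximal. Fix $r_1$ from which $E_r(C_0)$ is constant, and let $E:=E_{r_1}(C_0)$. We claim that $C^*:=C_0^{(r_1)}$ is fundamental.

Let $C$ be any cocycle, and consider the product cocycle $(C_0,C)$. For large $r\ge r_1$, the projection $\Hol_r(C_0,C)\to\Hol_r(C_0)$ is onto. By maximality it is bijective. Hence the projection $E_r(C_0,C)\to E$ is an isomorphism. Let $\psi$ be its inverse followed by the projection onto the last coordinate. Using the same paths for all cocycles, we see that $\psi\circ C_0^{(r)}$ is the second coordinate of $C^{(r)}$. So it is cohomologous to $C$.

Finally, $C_0^{(r)}$ is cohomologous to $C^*$ within $E$. Indeed, the transfer function $\beta_{r_1}^{-1}\beta_r$ for $C_0$ takes its values in $\Hol_{r_1}(C_0)$, which is a subgroup of $E$.
\end{proof}

\subsection{Nonexistence}\label{S:counter}

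Topological mixing cannot replace the hypothesis of Theorem \ref{T:fund}. The following example uses flexible labelled curves, in the spirit of the distortions of \cite{GS}.

\begin{thm}\label{T:nofund}
There is a topologically mixing $\Z^2$-SFT with no fundamental cocycle.
\end{thm}

\begin{proof}
Call $h:\Z^2\to\Z$ a \emph{height function} if, for all $v$,
\[
|h(v+e_1)-h(v)|\le1,\qquad 0\le h(v+e_2)-h(v)\le1,\qquad h(v+2e_2)-h(v)\ge1.
\]
Given such an $h$ and a sequence $w\in\{0,1\}^\Z$, record at each site $v$ the two increments of $h$ and the label $w_{h(v)}$. Let $\gA$ be the set of all configurations obtained in this way.

\medskip\noindent{\sc Claim 1:} \emph{$\gA$ is a mixing SFT.}

In each column, $h$ takes every integer value once or twice. Each value recurs in both adjacent columns within vertical distance $2$. So the labels are a function of $h$ as soon as sites of equal height within distance $2$ have equal labels. This rule is local, and so are the conditions on the increments. Hence $\gA$ is an SFT.

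Let $d(i,j):=|i|+j$ for $j\ge0$, and $d(i,j):=|i|-\lfloor|j|/2\rfloor$ for $j<0$. The height functions are exactly the functions satisfying $h(v)-h(u)\le d(v-u)$ for all $u,v$. The function $d$ is subadditive. So any function on a finite set that satisfies these inequalities extends to a height function, namely $v\mapsto\min_u(h(u)+d(v-u))$.

Take admissible patterns on two squares of side $n$, at relative position $v$. Their heights are determined up to additive constants. Since $d(v)+d(-v)\ge|v|_\infty/2$, the offsets between these constants that satisfy all the inequalities include an interval of length $|v|_\infty/2-O(n)$. Only $O(n)$ offsets make the two ranges of heights overlap. For large $v$, choose an allowed offset with disjoint ranges, extend $h$, and choose $w$ to match both patterns. Thus $\gA$ is mixing.

\medskip
For $k\ge0$, let $\chi_k(j):=1$ if $w_j\cdots w_{j+k+1}=10^k1$, and let $\chi_k(j):=0$ otherwise. Define
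\[
C_k(v,\ba):=\sum_{j=h(0)}^{h(v)-1}\chi_k(j),
\]
where the sum is signed in the usual way if $h(v)<h(0)$. This is an integer-valued cocycle. It is continuous, because $k+2$ consecutive levels of $h$ appear within $2k+4$ consecutive sites of any column.

\medskip\noindent{\sc Claim 2:} \emph{No nontrivial integer combination of the $C_k$ is cohomologous to zero.}

Let $\ba_l$ be given by $h(i,j)=j$ and the periodic sequence $w=(10^l)^\infty$. It has period $(l+1)e_2$. The value $C_k((l+1)e_2,\ba_l)$ is $1$ if $k=l$, and is $0$ otherwise. A cocycle cohomologous to zero vanishes on every period of every point. The claim follows.

\medskip
Suppose $C^*$ were fundamental, with each $C_k$ cohomologous to $\psi_k\circ C^*$. By compactness, $C^*$ takes its values in a finitely generated group $G_0$. The group $\mathrm{Hom}(G_0,\Z)$ has finite rank, so some nontrivial integer combination of the $\psi_k$ vanishes on $G_0$. This contradicts Claim 2.
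\end{proof}

\subsection*{Conclusion}

Below the exponent $1/2$, the repair of defects in a planar SFT is governed by finitely many classes of wires. Several questions remain open.

\begin{enumerate}
\item Is the exponent $1/2$ sharp? For larger $\theta$, Lemma \ref{L:normal} gives too many normal forms for our pigeonhole arguments. We do not know any SFT whose repair function is finite and unbounded.
\item Does block gluing at distance $O(n^\theta)$, for some $\theta>0$, force a periodic point? Our argument needs to alter a configuration on a bounded set, and block gluing does not provide this. By \cite{GHO}, the conclusion of Theorem \ref{T:gap} has no direct analogue for block gluing.
\item Does a $\Z^3$-SFT with the uniform filling property have a periodic point? This is open even under strong irreducibility; see \cite{Hoc}. In three dimensions our normal forms leave whole lines of a cross-section uncontrolled, instead of short segments.
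\item How does a noninvertible cellular automaton act on the residues of Theorem \ref{T:residue}?
\end{enumerate}

{\small
\begin{thebibliography}{CGHO}
\bibitem[Bow]{Bow} B.~H. Bowditch. A short proof that a subquadratic isoperimetric inequality implies a linear one. \emph{Michigan Math. J.} 42 (1995).
\bibitem[BPS]{BPS} M. Boyle, R. Pavlov and M. Schraudner. Multidimensional sofic shifts without separation and their factors. \emph{Trans. Amer. Math. Soc.} 362 (2010).
\bibitem[CGHO]{CGHO} N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha. On the cohomology of homshifts. arXiv:2510.11969.
\bibitem[CT]{CT} N. Chandgotia and A. Thorat. Finitely dependent processes on subshifts. arXiv:2605.02226.
\bibitem[Ein]{Ein} M. Einsiedler. Fundamental cocycles of tiling spaces. \emph{Ergodic Theory Dynam. Systems} 21 (2001).
\bibitem[GHO]{GHO} S. Gangloff, B. Hellouin de Menibus and P. Oprocha. Short-range and long-range order: a transition in block-gluing behavior in Hom shifts. arXiv preprint (2022).
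\bibitem[GS]{GS} S. Gangloff and M. Sablik. Quantified block gluing for multidimensional subshifts of finite type: aperiodicity and entropy. \emph{J. Anal. Math.} 144 (2021).
\bibitem[GP]{GP} W. Geller and J. Propp. The projective fundamental group of a $\Z^2$-shift. \emph{Ergodic Theory Dynam. Systems} 15 (1995).
\bibitem[Hoc]{Hoc} M. Hochman. Irreducibility and periodicity in $\Z^2$ symbolic systems. \emph{Discrete Analysis} 2025:17.
\bibitem[Lig]{Lig} S.~J. Lightwood. Morphisms from non-periodic $\Z^2$ subshifts I: constructing embeddings from homomorphisms. \emph{Ergodic Theory Dynam. Systems} 23 (2003).
\bibitem[Piv]{Piv} M. Pivato. Algebraic invariants for crystallographic defects in cellular automata. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 199--240.
\bibitem[RS]{RS} E.~A. Robinson, Jr. and A.~A. \c{S}ahin. Modeling ergodic, measure preserving actions on $\Z^d$ shifts of finite type. \emph{Monatsh. Math.} 132 (2001).
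\bibitem[Sch95]{Sch95} K. Schmidt. The cohomology of higher-dimensional shifts of finite type. \emph{Pacific J. Math.} 170 (1995).
\bibitem[Sch98]{Sch98} K. Schmidt. Tilings, fundamental cocycles and fundamental groups of symbolic $\Z^d$-actions. \emph{Ergodic Theory Dynam. Systems} 18 (1998).
\end{thebibliography}}

\end{document}
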